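\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title{Exact Weight Statistics and the Assortativity Transition in the Mutual Attraction Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Mutual Attraction Model of Wang, Hu, Wang and Yan, every node
selects $m$ partners per step according to their strength plus an
attractiveness $A$, and only reciprocated selections add weight. In this
letter we analyze the model rigorously for all $m\ge1$ and $A>0$. The
predicted strength and degree exponent $2+A/m^2$ is correct, but the
predicted weight exponent is not. Almost all links have unit weight, and
for $A<m^2$ the others follow an explicit law, again with exponent
$2+A/m^2$. We find the almost sure asymptotics of the assortativity $r$,
amplitude included, in all five regimes of the model. It is eventually
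negative for $A<m^2$, is eventually positive for $A\ge m^2$, and has a
nonzero limit only for $A>2m^2$. The rank correlation of neighboring
degrees has a strictly positive limit for every $m$ and $A$. The
disassortativity of the model is therefore a finite-size effect.
\end{abstract}

\maketitle

Much of the structure of complex networks can be traced to the way they
grow. Preferential attachment \cite{BA} explains heavy-tailed degree
distributions, $P(k)\propto k^{-\gamma}$. Real links also carry weights
$w_{ij}$, and both the weights and the strengths $s_i=\sum_jw_{ij}$ are
broadly distributed \cite{Barrat}. They are often described by
$P(w)\propto w^{-\theta}$ and $P(s)\propto s^{-\alpha}$. Networks differ
further in the correlation coefficient $r$ of the degrees at the two ends
of a link, which tends to be positive in social systems and negative in
technological and biological ones \cite{Newman}. Wang, Hu, Wang and Yan
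\cite{MAM} proposed the Mutual Attraction Model (MAM) to obtain all these
features from one rule with two parameters, $m$ and $A$. A continuum
approximation gave them $\alpha=\gamma=2+A/m^2$ and
$\theta=2+2A/(m^2-A)$. Their simulations with 8000 nodes showed
$s\propto k^\beta$ with a slowly drifting $\beta>1$, tunable clustering,
and both signs of $r$. Two questions were left open. Where does $r$ change
sign, and which of these features survive as the network grows?

Partial answers are known for related models. Callaway \emph{et al.}
\cite{Callaway} showed that age alone correlates the degrees when links
are placed uniformly in a growing network. Dorogovtsev, Mendes and
Samukhin \cite{DMS} found the degree law of the preferential version of
that model, neglecting multiple links. The closest study of $r$ is by
Dorogovtsev, Ferreira, Goltsev and Mendes \cite{DFGM}, for networks in
which only the newest node makes links. They computed the limit of $r$
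from rate equations and estimated its size dependence, without amplitudes.
On the rigorous side, Litvak and van der Hofstad \cite{LH} showed that
sufficiently heavy tails prevent a negative limit of $r$, and advocated
rank correlations instead. Van der Hofstad \emph{et al.} \cite{HHLS}
proved a limit law for the rescaled $r$ in static null models with
$2<\gamma<3$. These results do not cover the MAM, where the linking rates
are nonlinear in the strengths and repeated links matter. In this letter
we answer both questions for its exact dynamics. The main results are the
weight law (\ref{weights}), the joint degree law (\ref{joint}) and the
almost sure asymptotics (\ref{main}) of $r$, which include the transition
point itself.

The model is as follows. Nodes arrive one at a time, isolated, and are
labelled in order of arrival. The state at time $t$ is recorded just after
node $t$ arrives. For $t\ge m+1$, a round of selections leads from $t$ to
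$t+1$. In it each node independently selects $m$ other nodes. It draws
them one after another, with probabilities proportional to $x_j=s_j+A$
among those still available. (We take the $m$ nodes to be distinct, in
keeping with the start from $m$ isolated nodes in Ref.~\cite{MAM}.) Let
$I_{ij}=1$ if $i$ and $j$ select each other, and $I_{ij}=0$ otherwise. The
weight $w_{ij}$ increases by $I_{ij}$, so $s_i$ increases by
$D_i=\sum_jI_{ij}\le m$. The adjacency matrix is
$\chi_{ij}=\min(w_{ij},1)$ and the degree is $k_i=\sum_j\chi_{ij}$. We put
\begin{equation}
\mu=m^2,\qquad \lambda=\frac{\mu}{\mu+A},\qquad \nu=\frac1\lambda,\qquad
\kappa=\frac{\lambda^2}{\mu},
\end{equation}
and $Z=\sum_ix_i$, $p_i=x_i/Z$. A star marks a node of largest strength.
We write $\Delta$ for the change from $t$ to $t+1$, and $\E_t$, $\Var_t$
for the mean and variance given the history up to $t$. Constants $C$ do
not depend on time or on node labels, $\simeq$ means that the ratio tends
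to 1, and a.s.\ means almost surely. We often use the Robbins--Siegmund
(RS) theorem \cite{RS}: if $V_t,a_t,b_t\ge0$ are adapted,
$\E_tV_{t+1}\le(1+a_t)V_t+b_t$, and $\sum_t(a_t+b_t)<\infty$ a.s., then
$V_t$ has a finite limit a.s.

Consider a single round. Since $A\le x_i\le A+mt$, for $t\ge m+2$ the
nodes outside any set of $m+1$ nodes hold a share of $Z$ that is bounded
away from zero. A draw therefore picks an available node $j$ with
probability between $p_j$ and $p_j(1+Cp_*)$. The probability $\pi_{ij}$
that $i$ selects $j$ is thus $mp_j[1+O(p_*)]$, and is at least $p_j$.
Different nodes choose independently, so $q_{ij}=\E_tI_{ij}=\pi_{ij}\pi_{ji}$
satisfies $q_{ij}\ge p_ip_j$, and
\begin{equation}\label{round}
q_{ij}=\mu p_ip_j[1+O(p_*)],\qquad
\E_t\prod_{ij\in F}I_{ij}\le C\prod_{ij\in F}p_ip_j
\end{equation}
for any set $F$ of a bounded number of unordered pairs. Summing over
partners, and using the Cauchy--Schwarz inequality for the second bound,
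we get
\begin{equation}\label{mom}
\E_t\prod_i\binom{D_i}{n_i}\le C\prod_ip_i^{n_i},\qquad
\E_t\Big(\sum_{i\ne j}c_{ij}I_{ij}\Big)^2\le C\sum_{i\ne j}c_{ij}^2p_ip_j .
\end{equation}
Here the product is over a bounded number of distinct nodes, and the
$c_{ij}\ge0$ may depend on the history.

The dynamics is close to linear only if no hub keeps a finite share of
$Z$, so we must first exclude such condensation. Let $g_i=\E_tD_i/p_i$ be
the relative growth rate of node $i$. The key fact is that \emph{the
strongest node has the smallest relative growth rate}. More precisely, for
$t\ge m+2$,
\begin{equation}\label{key}
0\le g_i-g_*\le C_0(p_*-p_i).
\end{equation}

To prove this, let $i\ne*$ and write $a=p_*$, $b=p_i$. Successive drawing
is equivalent to giving each candidate $j$ an independent exponential
clock of rate $p_j$ and taking the $m$ earliest. (Related comparisons of
inclusion probabilities appear in Ref.~\cite{Yu}.) For $j\ne i,*$, let $S$
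and $S'$ be the $(m-1)$th and $m$th earliest clocks among the nodes other
than $j,i,*$, with $S=0$ if $m=1$ and $S'=\infty$ if $t=m+2$. Then
\[
\frac{\pi_{j*}}a=\E\Big[\int_0^Se^{-ay}dy+\int_S^{S'}e^{-(a+b)y}dy\Big],
\]
and $\pi_{ji}/b$ is the same expression with $a$ and $b$ exchanged. The
gaps that make up $S$ have rates bounded below, so $\E S^2\le C$ and
\begin{equation}\label{key1}
0\le\pi_{ji}/b-\pi_{j*}/a\le C(a-b).
\end{equation}
We need three more observations. Replacing the competitor $*$ by a weaker
one can only help a candidate, so $\pi_{*j}\ge\pi_{ij}$ and
$\pi_{*i}\ge\pi_{ji}$. Next, $\pi_{*i}$ and $\pi_{i*}$ are the values at
$b$ and $a$ of the concave function $p\mapsto\E(1-e^{-pS''})$, where $S''$
is the $m$th earliest clock among the nodes other than $i,*$. Hence
$\pi_{*i}\ge(b/a)\pi_{i*}$. Finally, every node selects exactly $m$ nodes,
so $\sum_{j\ne i,*}(\pi_{*j}-\pi_{ij})=\pi_{i*}-\pi_{*i}$. With
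(\ref{key1}) these give
\begin{equation}\label{key2}
0\le\sum_{j\ne i,*}(\pi_{*j}-\pi_{ij})\frac{\pi_{j*}}a
\le\frac{\pi_{*i}}b(\pi_{i*}-\pi_{*i})
\le q_{i*}\frac{a-b}{ab}\le C(a-b).
\end{equation}
Now (\ref{key}) follows from (\ref{key1}), (\ref{key2}) and the identity
\[
g_i-g_*=\sum_{j\ne i,*}\pi_{ij}\Big(\frac{\pi_{ji}}b-\frac{\pi_{j*}}a\Big)
+q_{i*}\frac{a-b}{ab}
-\sum_{j\ne i,*}(\pi_{*j}-\pi_{ij})\frac{\pi_{j*}}a .
\]

We apply (\ref{key}) to $\Phi_t=\sum_ip_i^n$, where $n\ge2$. Since
$p^{n-1}(p_*-p)\le p_*^n/n$ on $[0,p_*]$, we have
$\sum_ip_i^ng_i\le(g_*+C_0/n)\Phi_t$. Therefore
\[
\E_t\,\Delta\sum_ix_i^n\le(ng_*+C_0)Z^{n-1}\Phi_t+C_nZ^{n-2}.
\]
Also $\E_t\Delta Z=A+\sum_ip_ig_i\ge A+g_*$, and $\E_t(\Delta Z)^2\le C$
by (\ref{mom}). Use $Z_{t+1}\ge Z\ge At$ and $(1+y)^{-n}\le1-ny+n^2y^2$
with $y=\Delta Z/Z$. The terms in $g_*$ cancel, leaving
\[
\E_t\Phi_{t+1}\le\Big(1-\frac{nA-C_0}{Z}\Big)\Phi_t+\frac{C_n}{t^2}.
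\]
The increments of $Z$ have bounded conditional mean and variance, so a.s.\
$Z\le C_1t$ eventually, for a constant $C_1$. Choose $n$ with
$nA\ge C_0+C_1$. By RS, $t^{1/2}\Phi_t$ converges, so
$p_*=O(t^{-\epsilon})$ with $\epsilon=1/(2n)\le1/4$. Then
$\E_t\Delta Z=A+\mu+O(t^{-\epsilon})$ by (\ref{round}), and the martingale
part of $Z$ is $o(t^{3/4})$. We have proved that
\begin{equation}\label{nocond}
p_*+\Big|\frac{Z}{(\mu+A)t}-1\Big|=O(t^{-\epsilon})\quad\text{a.s.}
\end{equation}

Fix $K$, and let $\tau$ be the first time at which the left side of
(\ref{nocond}) exceeds $Kt^{-\epsilon}$. Since $\Prb(\tau=\infty)\to1$ as
$K\to\infty$, it suffices to prove each limit statement on the event
$\tau=\infty$. Constants may now depend on $K$, and we write
$\langle V_t\rangle=\E[V_t;\tau\ge t]$. For $t<\tau$,
\begin{equation}\label{rates}
q_{ij}=\frac{\kappa x_ix_j}{t^2}[1+O(t^{-\epsilon})],\qquad
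\E_tD_i=\frac{\lambda x_i}{t}[1+O(t^{-\epsilon})],
\end{equation}
with deterministic error bounds.

Two elementary rules will turn such estimates into a.s.\ statements. First,
if $V_t\ge0$ is nondecreasing and $f(t)=t^a\ln^bt$, then
\begin{equation}\label{dyadic}
\langle V_t\rangle=O(f(t))\ \text{ for every }K\quad\Longrightarrow\quad
V_t=O\big(f(t)\ln^{5/4}t\big)\ \text{ a.s.}
\end{equation}
This holds because $\sum_nV_{2^n}/[f(2^n)n^{5/4}]$ has finite mean on
$\tau=\infty$. Second, suppose that a.s.
\[
\E_t\Delta V=[a+O(t^{-\epsilon})]V/t+[b+o(1)]\ln^\ell t,
\]
with constants $a\le1$ and $\ell\ge0$. Put $f(t)=t\ln^\ell t/(1-a)$ if
$a<1$, and $f(t)=t\ln^{\ell+1}t/(\ell+1)$ if $a=1$. Then
\begin{equation}\label{rec}
\sum_t\Var_t(\Delta V)/f(t)^2<\infty\ \text{ a.s.}\quad\Longrightarrow\quad
V_t/f(t)\to b\ \text{ a.s.}
\end{equation}
To see this, divide $V_t$ by the product $\Pi_t$ of the factors
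$1+[a+O(u^{-\epsilon})]/u$, taken from a large time up to $t-1$. This
product is asymptotic to a positive multiple of $t^a$. The source terms sum
to $[b+o(1)]f(t)/\Pi_t$. The martingale differences $\zeta_u$ make
$\sum_u\zeta_u/f(u+1)$ converge, and $f(t)/\Pi_t$ eventually increases to
infinity. By Kronecker's lemma they contribute $o(f(t)/\Pi_t)$.

We now follow the evolution of strengths and weights. As for preferential
attachment trees \cite{Mori}, it is convenient to use the rising factorials
$x^{(n)}=x(x+1)\cdots(x+n-1)$. Expand
\[
\frac{(x+D)^{(n)}}{x^{(n)}}=\sum_{h=0}^n\binom Dh\frac{n!}{(n-h)!\,x^{(h)}} .
\]
By (\ref{mom}), terms of total order at least two in the $D_i$ contribute
$O(t^{-2})$. For finitely many distinct nodes and $t<\tau$, we obtain
\begin{equation}\label{fact}
\E_t\prod_ix_i(t+1)^{(n_i)}
=\Big[1+\frac{\lambda\sum_in_i}t+O(t^{-1-\epsilon})\Big]\prod_ix_i(t)^{(n_i)} .
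\end{equation}
Let $\eta_i(t)=(i/t)^\lambda x_i(t)$ and $[w]_\ell=w(w-1)\cdots(w-\ell+1)$.
Equation (\ref{fact}) leads to four properties.

(i) \emph{For every $n$, $\E\sup_{i\le t\le\tau}\eta_i(t)^n\le C$.}
Dividing $x_i^{(n+1)}$ by the product of the upper bounds on the factors
in (\ref{fact}), and stopping at $\tau$, gives a positive supermartingale.
The maximal inequality bounds the tail of the supremum by $Cy^{-n-1}$.

(ii) \emph{A.s.\ $\eta_i(t)\to\eta_i\in(0,\infty)$, and
$\langle[\eta_i(u)-\eta_i(T)]^2\rangle\le C[(i/T)^\lambda+T^{-2\epsilon}]$
for $i\le T\le u$.} Convergence follows from RS. For $t<\tau$, the
increment of $\eta_i(t)$ has conditional mean $O(t^{-1-\epsilon})\eta_i(t)$
and conditional variance at most $C(i/t)^\lambda\eta_i(t)/t$. With (i),
this gives the bound. For positivity, note that
\[
\E_t\frac1{x_i(t+1)}\le\frac1{x_i}
\Big[1-\frac{\lambda+O(t^{-\epsilon})}t\,\frac{x_i}{x_i+m}\Big].
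\]
Using $x_i\ge A$, RS first shows that $x_i$ grows at least like a power of
$t$. Then $x_i/(x_i+m)$ tends to 1 at a power rate, and RS shows that
$t^\lambda/x_i$ has a finite limit.

(iii) \emph{Any fixed number of the $\eta_i$, with distinct labels all
tending to infinity, converge in law to independent Gamma variables of
shape $A$ and scale 1.} Let $i_0$ be the smallest label, and put
$V_t=\prod_i(i/t_i)^{\lambda n_i}x_i(t_i)^{(n_i)}$ with
$t_i=\max\{i,\min(t,\tau)\}$. This process is constant up to time $i_0$ and
is bounded in every $L^p$ by (i). By (\ref{fact}), each later step changes
its mean by a factor $1+O(t^{-1-\epsilon})$. So
$\E V_\infty\to\prod_iA^{(n_i)}$ as $i_0\to\infty$. Now $V_\infty$ equals
$\prod_iA^{(n_i)}$ on $\tau\le i_0$ and $\prod_i\eta_i^{n_i}$ on
$\tau=\infty$, while $\Prb(i_0<\tau<\infty)\to0$. The moments conditional
on $\tau=\infty$ therefore tend to $\prod_iA^{(n_i)}$. These are the
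moments of the stated law, and they determine it.

(iv) \emph{For $i<j\le t$ and integers $a,b,\ell\ge0$,}
\begin{equation}\label{pair}
\big\langle[w_{ij}]_\ell\,x_i^ax_j^b\big\rangle\le
C\Big(\frac ti\Big)^{a\lambda}\Big(\frac tj\Big)^{b\lambda}\Lambda_{ij}^\ell,
\qquad \Lambda_{ij}=(ij)^{-\lambda}\sum_{u=j}^tu^{2\lambda-2}.
\end{equation}
The case $\ell=0$ follows from (i). For $\ell\ge1$, the process
$V=[w_{ij}]_\ell x_i^{(a)}x_j^{(b)}$ vanishes at time $j$. Since
$[w+1]_\ell-[w]_\ell=\ell[w]_{\ell-1}$, for $t<\tau$ it satisfies
\[
\E_tV_{t+1}\le\Big[1+\frac{(a+b)\lambda}t+\frac C{t^{1+\epsilon}}\Big]V_t
+\frac C{t^2}[w_{ij}]_{\ell-1}x_i^{a+1}x_j^{b+1}.
\]
Iteration in $t$ and induction on $\ell$ give (\ref{pair}).

Put $\xi_i=i^{-\lambda}\eta_i=\lim s_i/t^\lambda$. By (i),
$\sum_i\sup_t(x_i/t^\lambda)^n$ is a.s.\ finite whenever $n\lambda>1$.
Hence $x_*=O(t^\lambda)$ a.s., and
\begin{equation}\label{W}
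W_n=\sum_i\xi_i^n\in(0,\infty)\quad\text{a.s.\ for }n\lambda>1 .
\end{equation}

Degrees differ from strengths by the surplus
$d=\sum_i(s_i-k_i)=\sum_{i\ne j}(w_{ij}-1)^+$. Since
$(w-1)^+\le\min(w,[w]_2)$, Eq.~(\ref{pair}) gives
$\langle d\rangle\le C\sum_{i<j}\min(\Lambda_{ij},\Lambda_{ij}^2)$. For
$\lambda\le1/2$ we have $\Lambda_{ij}\le Ci^{-\lambda}j^{\lambda-1}\ln t$,
so $\langle d\rangle=O(\ln^4t)$. For $\lambda>1/2$ put $H=t^{2-\nu}$, so
that $\Lambda_{ij}\le C(H/ij)^\lambda$. The number of pairs $i<j$ with
$ij\le y$ is $\frac12y\ln y+O(y)$. Summing over dyadic ranges of $ij$, and
using $\lambda<1<2\lambda$, we find
\begin{equation}\label{divisor}
\sum_{i<j}\min\{(H/ij)^\lambda,(H/ij)^{2\lambda}\}=O(H\ln t).
\end{equation}
By (\ref{dyadic}), a.s.
\begin{equation}\label{surplus}
d=O(\ln^6t)\quad(A\ge m^2),\qquad d=O(t^{1-A/m^2}\ln^3t)\quad(A<m^2).
\end{equation}
In both cases $d=o(t^\lambda)$, because $2-\nu<\lambda$. Thus
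$k_i/s_i\to1$ for every fixed node, and $k_i=s_i$ for all but $o(t)$ nodes.
In this sense $\beta=1$, for hubs and for typical nodes alike.

Let $N_k$ be the number of nodes of strength $k$, with $N_{-1}=0$. By
(\ref{mom}) and (\ref{rates}), $\Delta N_k$ has bounded conditional
variance and
\[
\E_t\Delta N_k=\frac\lambda t\big[(k-1+A)N_{k-1}-(k+A)N_k\big]+\delta_{k0}+o(1).
\]
Induction on $k$ with (\ref{rec}), followed by (\ref{surplus}), shows that
\emph{the fractions of nodes of strength $k$ and of degree $k$ both
converge a.s.\ to}
\begin{equation}\label{Pk}
P(k)=\nu\,\frac{\Gamma(A+\nu)}{\Gamma(A)}\,\frac{\Gamma(k+A)}{\Gamma(k+A+1+\nu)} .
\end{equation}
This is the law found in Ref.~\cite{DMS} for the simpler model, and it
confirms $\alpha=\gamma=1+\nu=2+A/m^2$. It is also the law, at an
independent exponential time of mean 1, of the birth process that starts
from 0 and jumps from $k$ to $k+1$ at rate $\lambda(k+A)$. In particular,
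$\sum_kP(k)=1$ and $\sum_kkP(k)=\mu$.

The weights do not follow the earlier prediction. By (\ref{nocond}) and
(\ref{surplus}), the number of links is $\simeq\mu t/2$, and the fraction
with unit weight tends to 1. For $A\ge m^2$ only $O(\ln^6t)$ links are
heavier. For $A<m^2$, let $n_{\mathcal S}$ count the links whose weight
lies in a given set $\mathcal S\subseteq\{2,3,\dots\}$, and put
$B=\kappa/(2\lambda-1)=m^2/(m^4-A^2)$. We claim that, \emph{in
probability,}
\begin{equation}\label{weights}
\frac{n_{\mathcal S}}{t^{1-A/m^2}\ln t}\longrightarrow
\frac{\nu(2-\nu)}2B^\nu\Big[\frac{\Gamma(A+\nu)}{\Gamma(A)}\Big]^2
\sum_{w\in\mathcal S}\frac{\Gamma(w-\nu)}{w!}.
\end{equation}
The logarithm comes from counting pairs with a given product of labels, as
in Janson's analysis of edge-exchangeable graphs \cite{Janson}.

To prove (\ref{weights}), fix $R>1$ and let $\mathcal P$ be the set of
pairs $i<j$ with $H/R\le ij\le RH$. Then
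$|\mathcal P|\simeq\frac12(R-R^{-1})H\ln H$. The pairs with $ij<H/R$ number
$O(R^{-1}H\ln t)$. By (\ref{pair}) with $\ell=2$, those with $ij>RH$
contribute $O(R^{1-2\lambda}H\ln t)$ to $\langle n_{\mathcal S}\rangle$.
Both errors become negligible when we let $R\to\infty$ at the end.

Put $T=\lceil\sqrt{Ht}\,\rceil$, so that $H\ll T\ll t$. For
$e=ij\in\mathcal P$, Eq.~(\ref{pair}) gives
$\langle w_e(T)\rangle\le CR^\lambda(T/t)^{2\lambda-1}\to0$, so the weight
gained before $T$ may be ignored. For $u\ge T$ define rates that are known
at time $T$,
\[
\omega_e(u)=\kappa\,\eta_i(T)\eta_j(T)(ij)^{-\lambda}u^{2\lambda-2},\qquad
y_e(u)=\sum_{v=u}^{t-1}\omega_e(v).
\]
By (\ref{rates}), (i) and (ii), uniformly in $e\in\mathcal P$,
\begin{equation}\label{drift}
\sum_{u=T}^{t-1}\E\big[|q_e(u)-\omega_e(u)|+\omega_e(u)^2;\ \tau>u\big]\to0 .
\end{equation}
Let $\phi(n,y)=\Prb[n+\mathrm{Poisson}(y)\in\mathcal S]$, and consider
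\[
U(u)=\sum_{e\in\mathcal P}\phi\big(w_e(u)-w_e(T),\,y_e(u)\big).
\]
Its final value $U(t)$ counts the pairs whose gain after $T$ lies in
$\mathcal S$. A Bernoulli law of mean $q$ and a Poisson law of mean
$\omega$ differ by at most $|q-\omega|+\omega^2$ in total variation. So by
(\ref{drift}) the total drift of $U$ before $\tau$ is $o(|\mathcal P|)$ in
mean. By (\ref{mom}),
\[
\Var_u(\Delta U)\le\E_u\Big(\sum_{e\in\mathcal P}I_e\Big)^2\le C\sum_{e\in\mathcal P}q_e(u),
\]
so the martingale part, stopped at $\tau$, has variance $O(|\mathcal P|)$.
Hence $U(t)-U(T)=o(|\mathcal P|)$ in probability. The function
$\phi(0,\cdot)$ is bounded and Lipschitz, so (ii) allows us to replace
$U(T)$, with the same accuracy, by
\[
\sum_{ij\in\mathcal P}\phi\big(0,B\eta_i\eta_j(H/ij)^\lambda\big).
\]

Each label occurs in at most $RH=o(|\mathcal P|)$ pairs of $\mathcal P$.
Two independent uniform elements of $\mathcal P$ therefore have, with
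probability tending to 1, four distinct labels that all tend to infinity.
For each of them, $ij/H$ is asymptotically uniform on $[1/R,R]$. By (iii),
the first two moments of the last sum, divided by $\frac12H\ln H$, converge
to those of the constant
$\int_{1/R}^R\E\,\phi(0,B\eta\eta'z^{-\lambda})\,dz$, where $\eta,\eta'$
are independent Gamma variables of shape $A$. As $R\to\infty$, the
substitution $y=B\eta\eta'z^{-\lambda}$ turns this integral into
\[
\nu B^\nu(\E\eta^\nu)^2\int_0^\infty y^{-1-\nu}\phi(0,y)\,dy
=\nu B^\nu\Big[\frac{\Gamma(A+\nu)}{\Gamma(A)}\Big]^2
\sum_{w\in\mathcal S}\frac{\Gamma(w-\nu)}{w!}.
\]
Since $\ln H=(2-\nu)\ln t$, this proves (\ref{weights}).

Integration by parts gives
$\sum_{w\ge2}\Gamma(w-\nu)/w!=\Gamma(2-\nu)/\nu$. So among reinforced links
the weight law converges to
\begin{equation}\label{Pw}
P(w\,|\,w\ge2)=\frac{\nu\,\Gamma(w-\nu)}{\Gamma(2-\nu)\,w!},
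\qquad\text{with tail exponent }\ \theta=2+\frac A{m^2}.
\end{equation}
The value $2+2A/(m^2-A)$ of Ref.~\cite{MAM} equals $1+1/(2\lambda-1)$. It
would result if every link grew as $(t/t_{ij})^{2\lambda-1}$ from its birth
time $t_{ij}$, whereas in fact most links have never been reinforced. The
reinforced fraction decays only as $t^{-A/m^2}\ln t$. For $A=1$ and $m=3$
the power is $1/9$, so slow convergence is to be expected in simulations.

We turn to clustering and degree correlations. \emph{The average local
clustering coefficient tends to zero a.s., for all $m$ and $A$.} Indeed,
fix $J$. The nodes that have strength above $J$, or are adjacent to such a
node, number at most
$2\sum_{s_i>J}s_i=2t[\sum_{k>J}kP(k)+o(1)]$. Now consider triangles whose
strengths are all at most $J$. Such a triangle is completed in round $u$
either by one new link that closes an existing path of length two, or by
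at least two new links that meet at a node. There are $O(u)$ eligible paths
and nodes, and by (\ref{round}) each contributes $O(u^{-2})$ triangles on
average. The total has mean $O(\ln t)$, so it is $o(t)$ a.s.\ by
(\ref{dyadic}). Letting $J\to\infty$ shows that only $o(t)$ nodes lie in
triangles.

The joint degree law can be found by making the rate equation method
\cite{KR} rigorous. For $k,l\ge1$, let $L_{kl}$ be the sum of $w_{ij}$ over
ordered pairs with $s_i=k$ and $s_j=l$, and put $L_{0l}=L_{k0}=0$. Let
$\rho_k=(k+A)P(k)/(\mu+A)$, which is a probability law. By (\ref{round}),
(\ref{mom}) and (\ref{rates}), $\Delta L_{kl}$ has bounded conditional
variance and
\begin{align*}
\E_t\Delta L_{kl}={}&\frac\lambda t\big[(k-1+A)L_{k-1,l}+(l-1+A)L_{k,l-1}
-(k+l+2A)L_{kl}\big]\\
&+\mu\rho_{k-1}\rho_{l-1}+o(1).
\end{align*}
By (\ref{rec}) and induction on $k+l$, $L_{kl}/(\mu t)\to e_{kl}$ a.s.,
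where $e_{0l}=e_{k0}=0$ and
\[
[1+\lambda(k+l+2A)]e_{kl}=\lambda(k-1+A)e_{k-1,l}+\lambda(l-1+A)e_{k,l-1}
+\rho_{k-1}\rho_{l-1}.
\]
Let $\psi_k(\sigma)$ be the law at time $\sigma$ of the birth process
described after (\ref{Pk}), now started from $\psi_k(0)=\rho_{k-1}$. Then
$\psi_k'=\lambda(k-1+A)\psi_{k-1}-\lambda(k+A)\psi_k$, with $\psi_0=0$.
Integration by parts shows that the recursion is solved by
\begin{equation}\label{joint}
e_{kl}=\int_0^\infty e^{-\sigma}\psi_k(\sigma)\psi_l(\sigma)\,d\sigma .
\end{equation}
Deleting one unit of surplus weight changes $L_{kl}$ by a bounded amount,
and $d=o(t)$. Since $\sum_{k,l}e_{kl}=1$, \emph{the joint law of the
degrees at the ends of a uniformly chosen link converges a.s., in total
variation, to (\ref{joint}).}

The two ends of a link are thus independent given its logarithmic age
$\sigma$, and both grow with $\sigma$. Indeed, for $k\ge1$ the tail
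$\Psi_k=\sum_{k'>k}\psi_{k'}$ has derivative $\lambda(k+A)\psi_k>0$. Two
strictly increasing functions of the exponential variable $\sigma$ have
positive covariance. For all $k,l\ge1$ we therefore get
\begin{equation}\label{pqd}
\sum_{k'>k,\ l'>l}e_{k'l'}>\int_0^\infty e^{-\sigma}\Psi_k\,d\sigma
\int_0^\infty e^{-\sigma}\Psi_l\,d\sigma .
\end{equation}
By summation, any two bounded, nondecreasing, nonconstant functions of the
two end degrees are positively correlated in the limit. The normalized rank
of a degree, with ties averaged, converges uniformly to such a function.
Hence \emph{Spearman's rank correlation converges a.s.\ to a strictly
positive constant for all $m$ and $A$.}

The coefficient $r$ is more delicate, because it depends on the hubs. With
$\mu=m^2$ and $W_n$ as in (\ref{W}), our main result is that \emph{almost
surely}
\begin{equation}\label{main}
r\simeq
\begin{cases}
\dfrac{\mu(A+1)(A-2\mu)}{2A(\mu+1)(A-\mu)}, & A>2\mu,\\[3ex]
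\dfrac{3(A+1)}{2(A+2)}\,\dfrac1{\ln t}, & A=2\mu,\\[3ex]
\dfrac{\mu^3(A+1)^2(A+\mu)}{(A-\mu)^3\,W_3}\;t^{-(2\mu-A)/(\mu+A)}, & \mu<A<2\mu,\\[3ex]
\dfrac{A(A+1)^2}{12\,W_3}\,\dfrac{\ln^3t}{\sqrt t}, & A=\mu,\\[3ex]
-\dfrac{W_2^2}{\mu W_3}\;t^{-A/(\mu+A)}, & A<\mu.
\end{cases}
\end{equation}
To prove it, put $z_i=k_i+A$, $M_n=\sum_ik_iz_i^n$ and
$Q_0=\sum_{i\ne j}\chi_{ij}z_iz_j$. A correlation coefficient is unchanged
by a shift, so
\begin{equation}\label{rdef}
r=\frac{Q_0/M_0-(M_1/M_0)^2}{M_2/M_0-(M_1/M_0)^2}.
\end{equation}

We start with $Y_n=\sum_ix_i^{(n)}$. If $n\lambda>1$, dominated convergence
gives $Y_n\simeq W_nt^{n\lambda}$. If $n\lambda\le1$, then (\ref{fact}) and
(\ref{mom}) give
\[
\E_t\Delta Y_n=[n\lambda+O(t^{-\epsilon})]Y_n/t+A^{(n)},\qquad
\Var_t(\Delta Y_n)\le Cx_*^{n-1}Y_n/t .
\]
By (i), $\langle Y_n\rangle=O(t\ln t)$. So by (\ref{dyadic}) the variance
is $O(t^{(n-1)\lambda}\ln^{9/4}t)$ a.s., and (\ref{rec}) applies. Hence
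\begin{equation}\label{Y}
Y_n\simeq\frac{A^{(n)}t}{1-n\lambda}\ \ (n\lambda<1),\qquad
Y_n\simeq A^{(n)}t\ln t\ \ (n\lambda=1),\qquad
Y_n\simeq W_nt^{n\lambda}\ \ (n\lambda>1).
\end{equation}
Replacing degrees by strengths changes $M_n$ by at most
$Cd\,x_*^n=o(t^{(n+1)\lambda})=o(Y_{n+1})$. Therefore $M_0\simeq\mu t$ and
\begin{equation}\label{M}
M_1=Y_2-(A+1)Y_1+o(Y_2),\qquad M_2=Y_3-(A+3)Y_2+(A+1)Y_1+o(Y_3).
\end{equation}

It remains to find $Q_0$. Suppose first that $\lambda>1/2$. By (\ref{pair})
with $\ell=0,1$, and by (\ref{divisor}),
\[
\Big\langle\sum_{i\ne j}\chi_{ij}x_ix_j\Big\rangle
\le Ct^{2\lambda}\sum_{i<j}(ij)^{-\lambda}\min\{1,(H/ij)^\lambda\}
=O(t^{3-\nu}\ln t).
\]
Since $(4\lambda-1)-(3-\nu)=(2\lambda-1)^2/\lambda>0$, rule (\ref{dyadic})
gives $Q_0=o(t^{4\lambda-1})$. The numerator of (\ref{rdef}) is then
$\simeq-W_2^2t^{4\lambda-2}/\mu^2$ and the denominator is
$\simeq W_3t^{3\lambda-1}/\mu$. This is the last line of (\ref{main}).

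Now let $\lambda\le1/2$, and consider $Q=\sum_{i\ne j}w_{ij}x_ix_j$. With
primes for values at time $t+1$,
\[
\Delta Q=\sum_{i\ne j}w_{ij}(x_i'x_j'-x_ix_j)+\sum_{i\ne j}I_{ij}x_i'x_j' .
\]
The first sum is governed by (\ref{fact}). For the second, (\ref{round})
gives $\E_t(I_{ij}x_i'x_j')=q_{ij}(x_i+1)(x_j+1)[1+O(1/t)]$. We may restore
the diagonal $i=j$, because $\sum_i(x_i^{(2)})^2\le Cx_*^2Y_2=o(Y_2^2)$ by
(\ref{Y}). Thus
\begin{equation}\label{Qdrift}
\E_t\Delta Q=[2\lambda+O(t^{-\epsilon})]\frac Qt+[\kappa+o(1)]\frac{Y_2^2}{t^2}.
\end{equation}
To bound the variance, put $h_i=\sum_jw_{ij}x_j$. Then $h_i\le x_*^2$,
$\sum_ix_ih_i=Q$, and $\Delta Q\le C\sum_{i\ne j}I_{ij}(h_i+x_ix_j)$. By
(\ref{mom}),
\[
\Var_t(\Delta Q)\le C\sum_ip_ih_i^2+C\Big(\sum_ip_ix_i^2\Big)^2
\le Cx_*^2\Big(\frac Qt+\frac{Y_2^2}{t^2}\Big).
\]
Equation (\ref{pair}) gives
\[
\langle Q\rangle\le Ct^{2\lambda}\sum_{u\le t}u^{2\lambda-2}
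\Big(\sum_{i\le u}i^{-2\lambda}\Big)^2=O(t\ln^3t),
\]
so the variance is $O(t^{2\lambda}\ln^{17/4}t)$ a.s. This is summable after
division by $t^2$ when $\lambda<1/2$, and after division by $t^2\ln^6t$
when $\lambda=1/2$. Applying (\ref{rec}) to (\ref{Qdrift}), with $\ell=0$
and $\ell=2$ respectively, yields
\begin{equation}\label{Q}
Q\simeq\frac{\kappa A^2(A+1)^2}{(1-2\lambda)^3}\,t\quad(\lambda<\tfrac12),\qquad
Q\simeq\frac{\kappa A^2(A+1)^2}3\,t\ln^3t\quad(\lambda=\tfrac12).
\end{equation}

The same asymptotics hold for $Q_0$. Indeed, put
$Q_1=\sum_{i\ne j}(w_{ij}-1)^+x_ix_j$. Since
$\sum_j\chi_{ij}x_j\le(x_*Y_2)^{1/2}$,
\[
0\le Q-Q_0\le Q_1+2d\,(x_*Y_2)^{1/2}=Q_1+o(t).
\]
For $\lambda<1/2$ we have $Q_1\le d\,x_*^2=o(t)$. For $\lambda=1/2$, use
(\ref{pair}) and $\min(\Lambda,\Lambda^2)\le\Lambda^{3/2}$ to get
$\langle Q_1\rangle\le Ct\ln^{3/2}t\sum_{i<j}(ij)^{-5/4}$. Then
(\ref{dyadic}) gives $Q_1=O(t\ln^{11/4}t)=o(Q)$.

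We can now assemble (\ref{rdef}), using $\mu=A\lambda/(1-\lambda)$. For
$\lambda<1/2$, Eqs.~(\ref{Y}), (\ref{M}) and (\ref{Q}) give
$M_1/M_0\to(A+1)/(1-2\lambda)$, and the numerator tends to
\[
\frac{(A+1)^2(1-\lambda)^2}{(1-2\lambda)^3}-\frac{(A+1)^2}{(1-2\lambda)^2}
=\frac{(A+1)^2\lambda^2}{(1-2\lambda)^3}.
\]
For $\lambda=1/2$ we have $(M_1/M_0)^2=O(\ln^2t)$, and the numerator is
$\simeq(A+1)^2\ln^3t/12$. The denominator is asymptotic to
\[
\frac{2\lambda(A+1)(1-\lambda+\lambda A)}{(1-2\lambda)^2(1-3\lambda)},\qquad
2(A+1)(A+2)\ln t,\qquad \frac{W_3}\mu\,t^{3\lambda-1}
\]
for $\lambda<1/3$, $\lambda=1/3$ and $\lambda>1/3$, respectively. Taking
ratios gives the first four lines of (\ref{main}) and completes the proof.

Equation (\ref{main}) agrees with earlier work where a comparison is
possible. As $A\to\infty$, its first line tends to $\delta/(1+2\delta)$,
where $\delta=m^2/2$ is the number of links per node. This is the known
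value for the uniformly grown graph \cite{Callaway,Newman}. Written in
terms of $\gamma$, the decay laws in the second, third and fifth lines are
those estimated in Ref.~\cite{DFGM} for networks whose new nodes bring
several links. The ratio $-W_2^2/W_3$ has a static counterpart in
Ref.~\cite{HHLS}. The signs also match the trend in the simulations of
Ref.~\cite{MAM}, where large $A$ and small $m$ gave $r>0$ and the opposite
choice gave $r<0$. The two signs, however, have different origins. The
positive sign reflects the common age of the two ends of a link, which acts
for all parameters. The negative sign arises because a pair of hubs counts
as one link however large its weight becomes. This is the structural effect
described by Park and Newman \cite{PN}, and here it prevails exactly when
$A<m^2$.

In summary, the large-size behavior of the MAM is organized by the two
lines $A=m^2$ and $A=2m^2$. On the first, the eventual sign of $r$ changes,
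and below it a polynomial number of links is reinforced, with the weight
law (\ref{Pw}). Above the second, $r$ acquires a positive limit. The model
does produce both assortative and disassortative networks of finite size,
but every infinite network it generates is assortative in the sense of
(\ref{pqd}), has vanishing average clustering, and has $\beta=1$. Lasting
disassortativity or clustering therefore requires an ingredient beyond this
rule of mutual attraction.

\end{document}
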